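\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\calR}{\mathcal{R}}

\title{\bf Droop Proportionality Implies the\\ Strong No-Show Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Under STV, a losing candidate can win a seat because additional voters turn
  out and rank that candidate last. We show that this flaw is shared by every
  multiwinner rule that satisfies proportionality for solid coalitions with
  the Droop quota, as soon as there are at least two seats and at least two
  losers. The result covers rules that return ties and rules that randomize,
  and it fails if either bound is relaxed. It also depends on the quota: we
  construct a randomized rule that avoids the paradox and whose every outcome
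  is proportional with respect to the Hare quota. Finally, we give a resolute,
  Droop proportional, candidate monotone rule for elections with at most two
  losers. We do not settle whether such a rule exists for all elections.
\end{abstract}

\section{Introduction}\label{sec:intro}

A rule for electing a parliament or a council is expected to do two things.
It should give large groups of like-minded voters their share of the seats,
and it should respond to the votes in the right direction. For ranked ballots,
the first requirement is usually expressed by Dummett's \emph{proportionality
for solid coalitions}~\cite{dummett}. Its version with the Droop quota is the
guarantee that STV provides~\cite{woodall94}. The second requirement is
expressed by monotonicity axioms, and STV fails several of them.

Elkind, Faliszewski, Skowron, and Slinko~\cite{efss} compared ten multiwinner
rules with respect to both kinds of properties. In their comparison, every
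rule fails monotonicity or offers only a weak form of Dummett's guarantee. It
is natural to ask whether this reflects the choice of rules or a conflict
between the axioms. Earlier, Woodall~\cite{woodall97} had called it a major
unsolved problem ``whether there exist rules that retain the important
political features of STV and are also more monotonic.'' The question has a
different meaning for each way in which an election can change.

\begin{description}
\item[A seat is added.] No winner should be dropped. Aziz et al.~\cite{alppr}
  showed that this is compatible with Droop proportionality.
\item[A winner is moved up in a vote.] This candidate should remain a winner.
  Peters~\cite{jpeters} achieved this with proportional rules that return ties
  or randomize, and left the case of resolute rules open.
\item[A voter is added who ranks a loser last.] This candidate should remain a
  loser. The axiom is known as \emph{negative involvement}~\cite{saari,perez}
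  and, in Woodall's list, as \emph{mono-remove-bottom}. Its failure is the
  original no-show paradox of Fishburn and Brams~\cite{fishburn-brams}, now
  also called a strong no-show paradox.
\end{description}

Our main result answers the question for the third kind of change. With $m$
candidates and $k$ seats, \emph{Droop proportionality and negative involvement
are compatible if and only if $k=1$ or $m\le k+1$} (Corollary~\ref{cor:main}).
Thus, no redesign of STV can remove the paradox and keep STV's guarantee of
representation. The impossibility needs very little. It uses only entitlements
to a single seat, it assumes neither anonymity nor neutrality, and it applies
to rules that return any number of tied committees or are proportional only in
expectation.

The quota is essential. If a coalition needs $n/k$ of the $n$ voters per seat
(the Hare quota), rather than more than $n/(k+1)$, then set-valued and
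randomized rules can avoid the paradox for all $m$ and $k$
(Theorem~\ref{thm:hare}). The two quotas are close, and positive results for
one often carry over to the other. Negative involvement separates them.

For the second kind of change we obtain only a partial answer. We construct a
resolute, Droop proportional, candidate monotone rule for $m\le k+2$
(Theorem~\ref{thm:mono}). In particular, for $k\ge2$ and $m=k+2$ candidate
monotonicity is attainable and negative involvement is not.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:rules} introduces
three rules, and Section~\ref{sec:axioms} states the axioms.
Sections~\ref{sec:droop}--\ref{sec:mono} contain the results. We compare them
with earlier work in Section~\ref{sec:literature} and list open problems in
Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

An \emph{election} $E=(C,V)$ consists of a set $C$ of $m$ candidates and a
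sequence $V$ of $n\ge1$ voters, each of whom ranks all the candidates without
ties. We write $E+v$ for an election obtained by inserting a voter $v$ anywhere
in $V$. A \emph{committee} is a $k$-element subset of $C$. The case $k=m$ is
trivial, so we assume that $1\le k<m$.

A \emph{multiwinner rule} $\calR$ returns a nonempty set $\calR(E,k)$ of
committees, and it is \emph{resolute} if this set is always a singleton. A
\emph{randomized rule} returns a lottery over committees. A \emph{fractional
committee} is a vector $p\in[0,1]^C$ whose entries sum up to $k$; an example is
the vector of winning probabilities of a lottery. For $S\subseteq C$ we put
$p(S)=\sum_{c\in S}p_c$.

A nonempty set $S\subseteq C$ is a \emph{prefix} of a voter if she ranks all
members of $S$ above all other candidates. The voters with prefix $S$ form the
\emph{solid coalition} $V(S)$. A \emph{claim} is a pair $(S,\ell)$, where
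$\ell$ is an integer with $1\le\ell\le\|S\|$. Its \emph{strength} is
$\|V(S)\|/\ell$, and a committee $W$ \emph{meets} it if $\|W\cap S\|\ge\ell$.

\section{Multiwinner Voting Rules}\label{sec:rules}

Two of our rules are built on a well-known eating process, so we describe this
process first.

\subsection{The Eating Process}

Let $U$ be a sequence of voters, each with a \emph{list}, that is, a ranking of
some subset of $C$. Unless we say otherwise, a voter's list is her whole vote.
There is one unit of each candidate. Starting at time $0$, each voter eats, at
unit speed, the first candidate on her list that is not yet exhausted, and she
stops if there is none. We write $e_c(U,t)$ for the amount of $c$ eaten by time
$t$. This is the process behind the probabilistic serial
mechanism~\cite{bogomolnaia-moulin} and Phragm\'en's ordered
method~\cite{janson}. We will use the following comparison principle.

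\begin{lemma}\label{lem:compare}
  Let $X\subseteq C$. Suppose that every voter of $U$ is also a voter of $U'$,
  and that her list in $U'$ begins with her list in $U$ with the members of $X$
  struck out. Then for every $c\notin X$ the following holds.
  \begin{enumerate}
  \item[(a)] If a voter eats $c$ at time $s$ in the process for $U$, then she
    eats $c$ at time $s$ in the process for $U'$, unless $c$ is already
    exhausted there.
  \item[(b)] For every $t$ we have $e_c(U',t)\ge e_c(U,t)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\tau_c$ and $\tau'_c$ be the times, possibly infinite, at which $c$ is
  exhausted in the two processes. We first show that $\tau'_c\le\tau_c$ for all
  $c\notin X$. Otherwise, pick a counterexample $c$ with the smallest $\tau_c$.
  Suppose that $v$ eats $c$ at time $s<\tau_c$ in the process for $U$. Every
  candidate $b$ that precedes $c$ on her list has $\tau_b\le s$. If $b\notin X$,
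  then $\tau'_b\le s$ by the choice of $c$. Since $\tau'_c>s$, voter $v$ also
  eats $c$ at time $s$ in the process for $U'$. Hence $c$ is exhausted there by
  time $\tau_c$, a contradiction.

  Now that $\tau'_b\le\tau_b$ for all $b\notin X$, the same reasoning gives~(a).
  For~(b), either $\tau'_c\le t$ and $e_c(U',t)=1$, or by~(a) all eating of $c$
  up to time $t$ is repeated in the process for $U'$.
\end{proof}

\subsection{Three Rules}

Whenever a rule breaks ties, it uses a fixed order that does not depend on the
votes.

\begin{description}
\item[Descending Claims.] Let $M=m2^m+1$, which exceeds the number of claims. A
  claim of strength $s$ has value $M^{m!\,s}$; note that the exponent is an
  integer. The score of a committee is the total value of the claims that it
  meets, and the rule returns a committee with the highest score. This is a
  multiwinner version of Woodall's method of descending solid
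  coalitions~\cite{woodall97}.

\item[Restricted Eating.] For each candidate $c$, let $V_c$ consist of the
  voters who do not rank $c$ last. We run a separate eating process for each
  candidate and put $y_c(t)=e_c(V_c,t)$. Let $t^*$ be the earliest time at which
  $\sum_{c\in C}y_c(t)=k$. The rule returns the fractional committee given by
  $p_c=y_c(t^*)$.

  The time $t^*$ exists because the functions $y_c$ are continuous, start at
  $0$, and reach $1$ whenever $V_c$ is nonempty, which is the case for at least
  $m-1\ge k$ candidates. By Lemma~\ref{lem:compare},
  $\sum_c y_c(t)\le\sum_c e_c(V,t)\le nt$, so $t^*\ge k/n$.

\item[Two-Loser Eating.] This rule is defined for $m=k+2$. Let
  \[
    T=\frac{k+1}{n+1/k}\qquad\text{and}\qquad e_c=e_c(V,T).
  \]
  A pair of candidates $\{x,y\}$ is \emph{blocked} if there is a set
  $B\subseteq C\setminus\{x,y\}$ such that at least $(\|B\|+1)/T$ voters rank
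  both $x$ and $y$ above every candidate outside $B\cup\{x,y\}$. The rule picks
  an unblocked pair that minimizes $e_x+e_y$ and elects the other $k$
  candidates. Lemma~\ref{lem:partner} shows that an unblocked pair exists.
\end{description}

\section{Axioms}\label{sec:axioms}

We begin with the two standard forms of proportionality for solid coalitions.

\begin{description}
\item[Droop Proportionality.] Every winning committee meets every claim of
  strength greater than $n/(k+1)$.
\item[Hare Proportionality.] Every winning committee meets every claim of
  strength at least $n/k$.
\end{description}

In other words, a solid coalition for $S$ with $\ell$ quotas of voters receives
at least $\min(\ell,\|S\|)$ members of $S$. We use the same two names for
individual committees. Droop proportionality implies Hare proportionality, and
every election has a Droop proportional committee; see, e.g.,
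\cite{aziz-lee,alppr}.

The remaining axioms describe how a rule reacts to changes in the election.
We say that a candidate is \emph{excluded} if he belongs to no winning
committee.

\begin{description}
\item[Negative Involvement.] If $c$ is excluded in $E$ and $v$ ranks $c$ last,
  then $c$ is excluded in $E+v$. For randomized rules we require that the
  winning probability of $c$ in $E+v$ is at most that in $E$.
\item[Candidate Monotonicity.] If $c$ is not excluded in $E$, then $c$ is not
  excluded after being moved up by one position in some vote~\cite{efss}.
\item[Weak Participation.] We state this axiom for resolute rules. Let $W$ win
  in $E$ and let $W'$ win in $E+v$. If $\|W\cap S\|\ge\|W'\cap S\|$ for every
  prefix $S$ of $v$, then $W'=W$.
\end{description}

Weak participation says that abstaining never gives a voter a committee that
she prefers position by position. It does not prevent her vote from electing
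her last choice, if the vote also elects someone whom she likes. Our results
are collected in Table~\ref{tab:results}.

\begin{table}[t]
\centering\small
\begin{tabular}{ll|cc}
  Quota & Axiom & $k=1$ or $m=k+1$ & $k\ge2$ and $m\ge k+2$\\ \hline
  Droop & Negative involvement   & $\surd$ & $\times$\\
  Hare  & Negative involvement   & $\surd$ & $\surd$ ($\diamond$)\\
  Droop & Weak participation     & $\surd$ & $\surd$\\
  Droop & Candidate monotonicity & $\surd$ & $\surd$ for $m=k+2$
\end{tabular}
\caption{\label{tab:results}Compatibility with proportionality. Each $\surd$ is
  attained by a resolute rule, except for the one marked ($\diamond$), which is
  attained by a set-valued rule and by a randomized one. The entry $\times$
  holds for all three types of rules. Candidate monotonicity for $k=1$ is
  classical~\cite{woodall97}.}
\end{table}

\section{Negative Involvement and the Droop Quota}\label{sec:droop}

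To cover all types of rules at once, we state the impossibility for fractional
committees.

\begin{theorem}\label{thm:droop}
  Let $k\ge2$ and $\|C\|=m\ge k+2$. It is impossible to assign a fractional
  committee $p(E)$ to every election $E=(C,V)$ so that both of the following
  conditions hold.
  \begin{enumerate}
  \item[(P)] If $\|V(S)\|>n/(k+1)$, then the members of $S$ have total weight at
    least $1$ in $p(E)$.
  \item[(N)] If $p_c(E)=0$ and $v$ ranks $c$ last, then $p_c(E+v)=0$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Suppose that such an assignment exists, and call $c$ \emph{null} in $E$ if
  $p_c(E)=0$. We will use the following consequence of~(P): if $k$ pairwise
  disjoint sets each have a solid coalition of more than $n/(k+1)$ voters, then
  every candidate outside these sets is null.

  Let $r=m-k-1\ge1$. We name the candidates
  \[
    a,\quad a',\quad b,\quad z_1,\ldots,z_r,\quad d_1,\ldots,d_{k-2},
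  \]
  and put $Z=\{z_1,\ldots,z_r\}$. Let $E$ be the election with the voters listed
  below. There is a group $B_i$ for each $i\in\{1,\ldots,r\}$ and a group $D_j$
  for each $j\in\{1,\ldots,k-2\}$. The candidates not shown are placed in the
  middle of the votes in an arbitrary order.
  \[
  \begin{array}{c|r|l|c}
    \text{group}&\text{voters}&\text{top of the vote}&\text{last}\\ \hline
    A   & 4r+1 & a\succ b                  & a'\\
        & 2    & b\succ a                  & a'\\ \hline
    A'  & 4r+1 & a'\succ b                 & a\\
        & 2    & b\succ a'                 & a\\ \hline
    B_i & 2    & b\succ a                  & z_i\\
        & 2    & b\succ a'                 & z_i\\ \hline
    Y   & 4r+2 & z_1\succ\cdots\succ z_r   & b\\ \hline
    D_j & 2r-1 & d_j                       & a\\
        & 2r-1 & d_j                       & a'\\
        & 2r+3 & d_j                       & b
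  \end{array}
  \]
  We will show that $a$, $a'$, and all members of $Z$ are null in $E$. This
  leaves only the $k-1$ candidates $b,d_1,\ldots,d_{k-2}$, whose weights cannot
  sum up to $k$.

  \smallskip\noindent\emph{Step 1: $a$ and $a'$ are null in $E$.}
  Delete the voters who rank $a$ last, that is, the group $A'$ and $2r-1$ voters
  of each $D_j$. In the remaining election, each of the $k$ disjoint sets
  \[
    \{b\},\quad Z,\quad \{d_1\},\ldots,\{d_{k-2}\}
  \]
  is a prefix of exactly $4r+2$ voters. The only other voters are the $4r+1$ who
  rank $a$ first. Thus the number of voters is $k(4r+2)+4r+1<(k+1)(4r+2)$, and
  $a$ is null. Restoring the deleted voters one by one and applying~(N), we see
  that $a$ is null in $E$. The argument for $a'$ is symmetric.

  \smallskip
  Now fix $i\in\{1,\ldots,r\}$, and let $E_i$ be $E$ without the group $B_i$.

  \smallskip\noindent\emph{Step 2: $b$ is null in $E_i$.}
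  Delete from $E_i$ the group $Y$ and, from each $D_j$, exactly $2r$ of the
  voters who rank $b$ last. In the remaining election, each of the $k$
  candidates $a,a',d_1,\ldots,d_{k-2}$ is ranked first by exactly $4r+1$ voters.
  The only other voters are the $4+4(r-1)=4r$ who rank $b$ first. Thus the
  number of voters is $k(4r+1)+4r<(k+1)(4r+1)$, and $b$ is null. All the deleted
  voters rank $b$ last, so $b$ is null in $E_i$ by~(N).

  \smallskip\noindent\emph{Step 3: $z_i$ is null in $E$.}
  In $E_i$, the set $\{a,b\}$ is a prefix of $(4r+3)+2(r-1)=6r+1$ voters, and so
  is $\{a',b\}$. Each $d_j$ is also ranked first by $6r+1$ voters. The only
  other voters are those of $Y$. Since $r\ge1$, the number of voters is
  \[
    k(6r+1)+4r+2<(k+1)(6r+1).
  \]
  By~(P), each of the sets $\{a,b\}$, $\{a',b\}$, $\{d_1\},\ldots,\{d_{k-2}\}$
  has weight at least $1$. By Step~2, $b$ has weight $0$. Hence each of the $k$
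  candidates $a,a',d_1,\ldots,d_{k-2}$ has weight $1$, and $z_i$ is null in
  $E_i$. The voters of $B_i$ rank $z_i$ last, so $z_i$ is null in $E$ by~(N).
\end{proof}

For two seats and four candidates, the election $E$ has just $24$ voters. For
$m=k+2$, the coalitions in the three steps make up fractions $\frac{6}{6k+5}$,
$\frac{5}{5k+4}$, and $\frac{7}{7k+6}$ of their electorates. In this case the
theorem therefore remains true if~(P) is required only for coalitions of at
least $n/(k+\frac67)$ voters.

The cases that Theorem~\ref{thm:droop} leaves out are true exceptions. We
derive this from a property that holds for all $m$ and $k$.

\begin{proposition}\label{pro:claims}
  Descending Claims is Droop proportional and satisfies weak participation. If
  $k=1$ or $m=k+1$, then it satisfies negative involvement.
\end{proposition}
\begin{proof}
  Call a claim \emph{strong} if its strength exceeds $n/(k+1)$. Some committee
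  meets all strong claims. Each strong claim is worth at least $M$ times as much
  as any claim that is not strong, and there are fewer than $M$ claims. Thus a
  committee that misses a strong claim does not have the highest score.

  Let $W$ win in $E$ and $W'$ in $E+v$, and assume that
  $\|W\cap S\|\ge\|W'\cap S\|$ for every prefix $S$ of $v$. Adding $v$ increases
  the values of the claims on her prefixes and changes no other values. Every
  such claim that is met by $W'$ is also met by $W$. So the score of $W$ grows
  at least as much as that of $W'$. As ties are broken in a fixed order, we have
  $W'=W$.

  Finally, suppose that $v$ ranks $c$ last, $c\notin W$, and $c\in W'$. If
  $k=1$, then $W'=\{c\}$, and if $m=k+1$, then $W=C\setminus\{c\}$. In both
  cases $\|W\cap S\|\ge\|W'\cap S\|$ for every prefix $S$ of $v$. Hence $W'=W$,
  a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
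  Fix $m$ and $k$. A Droop proportional rule that satisfies negative involvement
  exists if and only if $k=1$ or $m\le k+1$. This holds for resolute rules, for
  set-valued rules, and for randomized rules.
\end{corollary}
\begin{proof}
  Existence follows from Proposition~\ref{pro:claims}. Conversely, the winning
  probabilities of a randomized rule with both properties satisfy~(P) and~(N).
  For a set-valued rule, we use the winning probabilities of the uniform lottery
  over $\calR(E,k)$; the null candidates are then exactly the excluded ones.
\end{proof}

\section{Negative Involvement and the Hare Quota}\label{sec:hare}

The proof of Theorem~\ref{thm:droop} exploits the fact that $k$ Droop quotas
can take all the seats while almost a whole quota of voters is left over. With
the Hare quota nothing is left over, but another difficulty remains. A new
voter who ranks $c$ last may enlarge the surplus of a popular candidate, and a
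part of this surplus may then be transferred to $c$. Restricted Eating prevents
this by ignoring such voters when it computes the share of $c$. We show that
the resulting shares, although they come from $m$ different processes, can be
realized by one lottery over proportional committees.

\begin{theorem}\label{thm:hare}
  For all $m$ and $k$, there is a randomized rule that satisfies negative
  involvement and selects only Hare proportional committees. Its winning
  probabilities are given by Restricted Eating.
\end{theorem}
\begin{proof}
  Let $p$ be the output of Restricted Eating. Suppose that we add a voter who
  ranks $c$ last. The function $y_c$ does not change, and by
  Lemma~\ref{lem:compare} no other function $y_b$ decreases at any point. Hence
  $t^*$ does not increase, and neither does $p_c=y_c(t^*)$. It remains to
  express $p$ as a lottery over Hare proportional committees.

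  Let $F=\{c\in C\mid p_c=1\}$; note that $\|F\|\le k<m$. For each voter $v$,
  let $\varphi(v)$ be her favorite candidate outside $F$. Let $\rho_v$ be the
  amount of $\varphi(v)$ that $v$ eats by time $t^*$ in the process for
  $V_{\varphi(v)}$, with $\rho_v=0$ if she does not take part in that process.
  By definition,
  \begin{equation}\label{eq:supply}
    \sum_{v\colon\varphi(v)=c}\rho_v\le p_c\qquad\text{for each }c\notin F.
  \end{equation}
  We claim that for every set $S\ne C$ with $S\not\subseteq F$ we have
  \begin{equation}\label{eq:demand}
    \sum_{v\in V(S)}\rho_v\ \ge\ \|V(S)\|\,t^*-\|S\cap F\|.
  \end{equation}
  To see this, consider the process for the voters of $V(S)$ alone. None of them
  ranks a member of $S$ last, so $V(S)\subseteq V_c$ for each $c\in S$. By
  Lemma~\ref{lem:compare}(b), each $c\in S\setminus F$ satisfies
  $e_c(V(S),t^*)\le p_c<1$. Thus, up to time $t^*$, each voter $v\in V(S)$ eats
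  without stopping, and she eats only members of $S\cap F$ and the candidate
  $\varphi(v)\in S$. In total these voters eat $\|V(S)\|\,t^*$, and at most
  $\|S\cap F\|$ of this comes from $S\cap F$. Further, $\varphi(v)$ is not
  exhausted by time $t^*$ in the process for $V_{\varphi(v)}$. So, by
  Lemma~\ref{lem:compare}(a), the amount of $\varphi(v)$ that $v$ eats in the
  process for $V(S)$ is at most $\rho_v$. This proves~\eqref{eq:demand}.

  We now build an acyclic network. It has a source $\sigma$, a node for each
  $c\notin F$, and two nodes $S^-$ and $S^+$ for each nonempty $S\subseteq C$.
  The sink is $C^+$. The arcs are $(\sigma,c)$ for $c\notin F$, $(c,S^-)$ for
  $c\in S\setminus F$, $(S^-,S^+)$ for all $S$, and $(S^+,R^-)$ for
  $S\subsetneq R$.

  We define a flow $f$ as follows. For each voter $v$, we send $\rho_v$ units
  from $\sigma$ to $\varphi(v)$ and then through all her prefixes that contain
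  $\varphi(v)$, in increasing order. For each $c\notin F$, we send a further
  $p_c-\sum_{v\colon\varphi(v)=c}\rho_v$ units along $\sigma,c,C^-,C^+$; this
  amount is nonnegative by~\eqref{eq:supply}. Then $f(\sigma,c)=p_c<1$, and the
  value of $f$ is the integer $k-\|F\|$.

  Consider the polytope of flows $g$ that have value $k-\|F\|$ and satisfy
  $\lfloor f\rfloor\le g\le\lceil f\rceil$ on every arc. By the integrality
  theorem for network flows~\cite{schrijver}, its vertices are integral. Hence
  $f$ is the expectation of a random integral flow $g$ from this polytope. We
  elect
  \[
    W=F\cup\{c\notin F\mid g(\sigma,c)=1\}.
  \]
  This set always has $k$ members, and it contains each candidate $c$ with
  probability $p_c$.

  Let $(S,\ell)$ be a claim of strength at least $n/k$. If $S=C$ or
  $S\subseteq F$, then $W$ meets it. Otherwise, $\varphi(v)\in S$ for each
  $v\in V(S)$, so the path of $v$ uses the arc $(S^-,S^+)$. Since $t^*\ge k/n$,
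  inequality~\eqref{eq:demand} gives $f(S^-,S^+)\ge\ell-\|S\cap F\|$. The
  right-hand side is an integer, so the same bound holds for $g$. Decompose $g$
  into unit paths. Different paths enter through different members of
  $W\setminus F$, and a path that uses $(S^-,S^+)$ enters through a member of
  $S$. Therefore $\|(W\setminus F)\cap S\|\ge\ell-\|S\cap F\|$, and $W$ meets
  the claim.
\end{proof}

\begin{corollary}
  For all $m$ and $k$, there is an anonymous and neutral set-valued rule that
  satisfies Hare proportionality and negative involvement.
\end{corollary}
\begin{proof}
  Return all Hare proportional committees contained in $\{c\mid p_c>0\}$, where
  $p$ is the output of Restricted Eating. By Theorem~\ref{thm:hare}, this family
  is nonempty, a candidate $c$ is excluded exactly if $p_c=0$, and the latter
  condition survives the addition of a voter who ranks $c$ last.
\end{proof}

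\section{Candidate Monotonicity}\label{sec:mono}

One might hope to adapt the proof of Theorem~\ref{thm:droop} to candidate
monotonicity. We show that this cannot be done for $m=k+2$, even for resolute
rules.

We use the notation of Two-Loser Eating. The time $T$ is chosen so that
$nT<k+1$ and so that every claim $(S,\ell)$ of strength greater than $n/(k+1)$
satisfies
\begin{equation}\label{eq:time}
  \|V(S)\|\,T\ge\ell.
\end{equation}
Indeed, such a claim has $\ell\le k$, and by integrality
$(k+1)\|V(S)\|\ge\ell n+1\ge\ell(n+1/k)$.

\begin{lemma}\label{lem:partner}
  Let $m=k+2$. For every candidate $x$ there is a candidate $y\ne x$ such that
  $e_y<1$ and the pair $\{x,y\}$ is not blocked.
\end{lemma}
\begin{proof}
  Strike $x$ out of all the votes and run the eating process until time $T$.
  There are $k+1$ candidates left and $nT<k+1$, so some candidate $y$ is not
  exhausted. Lemma~\ref{lem:compare}(b) with $X=\{x\}$ gives $e_y<1$. Suppose
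  that a set $B$ witnesses that $\{x,y\}$ is blocked. As $y$ is not exhausted,
  the corresponding voters eat only members of $B\cup\{y\}$, and together they
  eat at least $\|B\|+1$ units. This exhausts $y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
  Suppose that $e_y<1$, and let $V'$ be obtained from $V$ by moving $y$ down by
  one position in some vote. Then $e_c(V',T)\ge e_c$ for every $c\ne y$.
\end{lemma}
\begin{proof}
  Let $U$ be obtained from $V$ by cutting off each list just before $y$. Since
  no voter gets past $y$ by time $T$, we have $e_c(U,T)=e_c$ for $c\ne y$. Each
  vote in $V'$ begins with the corresponding list in $U$, so we can apply
  Lemma~\ref{lem:compare}(b) with $X=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:mono}
  For $m\le k+2$ there is a resolute rule that satisfies Droop proportionality
  and candidate monotonicity.
\end{theorem}
\begin{proof}
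  For a resolute rule, candidate monotonicity is equivalent to the requirement
  that a loser who is moved down by one position in some vote remains a loser.
  We also note that, by~\eqref{eq:time}, if a claim $(S,\|S\|)$ has strength
  greater than $n/(k+1)$, then $e_c=1$ for all $c\in S$.

  If $m=k+1$, we let the loser be the first candidate $y$, in a fixed order,
  with $e_y<1$. Such a candidate exists because $nT<k+1$. The rule is Droop
  proportional, since a committee with one loser can only miss claims of the
  form $(S,\|S\|)$. If $y$ is moved down, then by Lemma~\ref{lem:lower} the
  exhausted candidates stay exhausted and, as the total amount eaten is fixed,
  $e_y$ does not grow. Thus $y$ still loses.

  Now let $m=k+2$, and let $\{x,y\}$ be the losers under Two-Loser Eating. We
  have $e_x<1$. Otherwise, Lemma~\ref{lem:partner} applied to $y$ would give an
  unblocked pair with a smaller sum. Similarly, $e_y<1$.

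  \smallskip\noindent\emph{Proportionality.}
  Consider a claim $(S,\ell)$ of strength greater than $n/(k+1)$. If
  $\ell\le\|S\|-2$, then every committee meets it. If $\ell=\|S\|$, then all
  members of $S$ are exhausted, so neither loser belongs to $S$. If
  $\ell=\|S\|-1$, then the claim is missed only if both losers belong to $S$.
  But then, by~\eqref{eq:time}, the set $B=S\setminus\{x,y\}$ witnesses that
  $\{x,y\}$ is blocked.

  \smallskip\noindent\emph{Monotonicity.}
  Move $y$ down by one position in some vote. By Lemma~\ref{lem:lower}, no
  amount $e_c$ with $c\ne y$ decreases, and the total of all the amounts remains
  $nT$. Hence the sum $e_x+e_y$ does not increase, and the sum of a pair that
  does not contain $y$ does not decrease.

  The move changes only one comparison, which now goes against $y$. Thus a voter
  who ranks $x$ and $y$ above all candidates outside $B\cup\{x,y\}$ after the
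  move also did so before, and $\{x,y\}$ remains unblocked. Likewise, if
  $y\notin\{u,u'\}$, then a voter who ranked $u$ and $u'$ above all candidates
  outside $B\cup\{u,u'\}$ still does so. Therefore a blocked pair that does not
  contain $y$ remains blocked.

  As ties are broken in a fixed order, every unblocked pair without $y$ is still
  beaten by $\{x,y\}$. So the new pair of losers contains $y$.
\end{proof}

\section{Related Literature}\label{sec:literature}

The closest earlier work is that of Woodall~\cite{woodall94,woodall97}, who
formulated the Droop proportionality criterion together with a list of
monotonicity properties. For one seat, his methods based on descending
coalitions combine the criterion with negative involvement and candidate
monotonicity. Proposition~\ref{pro:claims} is a direct extension of his idea,
and Theorem~\ref{thm:droop} shows that no extension to several seats can retain
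negative involvement in general.

For particular rules the paradox is well documented. Fishburn and
Brams~\cite{fishburn-brams} exhibited it for single-seat STV, and
McCune~\cite{mccune} studied involvement paradoxes for multiwinner STV.
Impossibility theorems for whole classes of rules are known for Condorcet's
principle. Moulin~\cite{moulin88} proved that it conflicts with participation,
and P\'erez~\cite{perez} studied the strong forms of the paradox. Our proof
follows the usual pattern of such arguments, in which a forced outcome is
carried from one election to another by adding voters. The situation is in one
respect the reverse of the Condorcet case, though. There, participation is
impossible while negative involvement is attainable~\cite{holliday-pacuit}.
Here, weak participation is attainable and negative involvement is not.

Among proportional rules, the Expanding Approvals Rule of Aziz and
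Lee~\cite{aziz-lee} satisfies weakened forms of candidate monotonicity. The
Solid Coalition Refinement rule of Aziz et al.~\cite{alppr} is Droop
proportional and committee monotone. For truncated ballots, it is also
unaffected by the removal of voters who rank no winner, which disproved a
conjectured impossibility. Our results show that the effect of voters who rank
a single given candidate last cannot be controlled in the same way.

Peters~\cite{jpeters} proved that the rule returning all proportional
committees is candidate monotone. He also rounded the outcome of the eating
process to a candidate monotone lottery over proportional committees. The
rounding in Theorem~\ref{thm:hare} is modeled on his. The new ingredients are
the use of a separate electorate for each candidate and
inequality~\eqref{eq:demand}, which ties these electorates together.
Monotonicity of the eating process, of the kind expressed in
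Lemma~\ref{lem:lower}, was established by Janson~\cite{janson}, and our notion
of a blocked pair is related to Moulin's proportional veto~\cite{moulin81}.
Unlike the rules of Peters, the rule in Theorem~\ref{thm:mono} is resolute, but
it handles at most two losers.

\section{Conclusions}\label{sec:conclusions}

We have determined exactly for which numbers of candidates and seats Droop
proportionality is compatible with negative involvement. With at least two
seats and two losers it never is. A designer who wants to exclude the strong
no-show paradox must therefore weaken the guarantee given to solid coalitions.
Raising the quota to Hare's suffices if ties or lotteries are acceptable.

Three questions remain. First, we do not know whether a resolute rule can
combine Hare proportionality with negative involvement. Second, we have not
determined the smallest quota for which the paradox can be avoided. For $k\ge2$
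and $m=k+2$, our results place it between $n/(k+\frac67)$ and $n/k$. Third, we
have not resolved the best-known form of Woodall's problem, which asks for a
resolute, proportional, candidate monotone rule for all elections. By
Theorem~\ref{thm:mono}, a counterexample would need at least three losers.

\begin{thebibliography}{99}

\bibitem{alppr} H.~Aziz, P.~Lederer, D.~Peters, J.~Peters, and A.~Ritossa.
Committee monotonicity and proportional representation for ranked preferences.
arXiv:2406.19689, 2024.

\bibitem{aziz-lee} H.~Aziz and B.~E. Lee. The expanding approvals rule:
Improving proportional representation and monotonicity. \emph{Social Choice and
Welfare}, 54:1--45, 2020.

\bibitem{bogomolnaia-moulin} A.~Bogomolnaia and H.~Moulin. A new solution to
the random assignment problem. \emph{Journal of Economic Theory}, 100:295--328,
2001.

\bibitem{dummett} M.~Dummett. \emph{Voting Procedures}. Oxford University
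Press, 1984.

\bibitem{efss} E.~Elkind, P.~Faliszewski, P.~Skowron, and A.~Slinko. Properties
of multiwinner voting rules. arXiv:1506.02891, 2015.

\bibitem{fishburn-brams} P.~Fishburn and S.~Brams. Paradoxes of preferential
voting. \emph{Mathematics Magazine}, 56:207--214, 1983.

\bibitem{holliday-pacuit} W.~H. Holliday and E.~Pacuit. Split Cycle: A new
Condorcet consistent voting method independent of clones and immune to
spoilers. arXiv:2004.02350, 2020.

\bibitem{janson} S.~Janson. Phragm\'en's and Thiele's election methods.
arXiv:1611.08826, 2016.

\bibitem{mccune} D.~McCune. Single transferable vote and paradoxes of negative
and positive involvement. arXiv:2406.20045, 2024.

\bibitem{moulin81} H.~Moulin. The proportional veto principle. \emph{Review of
Economic Studies}, 48:407--416, 1981.

\bibitem{moulin88} H.~Moulin. Condorcet's principle implies the no show
paradox. \emph{Journal of Economic Theory}, 45:53--64, 1988.

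\bibitem{perez} J.~P\'erez. The strong no show paradoxes are a common flaw in
Condorcet voting correspondences. \emph{Social Choice and Welfare},
18:601--616, 2001.

\bibitem{jpeters} J.~Peters. Candidate monotonicity and proportionality for
lotteries and non-resolute rules. arXiv:2410.10095, 2024.

\bibitem{saari} D.~Saari. \emph{Basic Geometry of Voting}. Springer, 1995.

\bibitem{schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra
and Efficiency}. Springer, 2003.

\bibitem{woodall94} D.~R. Woodall. Properties of preferential election rules.
\emph{Voting Matters}, 3:8--15, 1994.

\bibitem{woodall97} D.~R. Woodall. Monotonicity of single-seat preferential
election rules. \emph{Discrete Applied Mathematics}, 77:81--98, 1997.

\end{thebibliography}

\end{document}
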